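\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title[The $L^p$ estimate for the gain term and its exact range]
{An elementary proof of the $L^p$ estimate for the Boltzmann gain term and its exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He, Jiang, Kuo and Liang stated two Hardy--Littlewood--Sobolev type estimates, with no increase of moment, for the Boltzmann gain term of Maxwell molecules, hard potentials and hard spheres. Their argument uses Fourier integral operators. We show that both estimates are false for some of the exponents in that statement. For all the other exponents, borderline cases included, we prove them by elementary means. The main point is that, when one argument is an indicator function, the gain term is dominated by a convolution whose kernel is controlled in weak $L^3$ by Plancherel's theorem.
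\end{abstract}

\maketitle

\section{Introduction and Main results}

For a cutoff kernel $B$, the three-dimensional Boltzmann equation reads
\[
\partial_t f+v\cdot\nabla_x f=Q^+(f,f)-Q^-(f,f).
\]
This paper concerns the gain term
\[
Q^+(f,g)(v)=\int_{\R^3}\int_{S^2_+}f(v')g(v_*')B(v-v_*,\omega)\,d\omega\,dv_*,
\]
where $S^2_+=\{\omega\in S^2:\omega\cdot(v-v_*)\ge0\}$ and
\[
v'=v-[\omega\cdot(v-v_*)]\omega,\qquad v_*'=v_*+[\omega\cdot(v-v_*)]\omega .
\]
With $\theta$ the angle between $\omega$ and $v-v_*$, our kernel is always
\begin{equation}\label{kernel}
B(v-v_*,\omega)=|v-v_*|^\gamma\cos\theta,\qquad 0\le\gamma\le1 .
\end{equation}
The values $\gamma=0$ and $\gamma=1$ give Maxwell molecules and hard spheres.

Lions~\cite{Lio94} discovered the smoothing effect of $Q^+$ by means of Fourier integral operators. Wennberg~\cite{Wen94} recovered it from Carleman's representation~\cite{Car57} and the classical Radon transform. Convolution inequalities for $Q^+$ go back to Gustafsson~\cite{Gus88}. Those of Alonso, Carneiro and Gamba~\cite{ACG10} require $\gamma$ additional moments on the right-hand side when $\gamma>0$. This raises the question of when
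\begin{equation}\label{main}
\|\lr{v}^\ell Q^+(f,g)\|_{L^r}\le C\,\|\lr{v}^\ell f\|_{L^p}\|\lr{v}^\ell g\|_{L^q}
\end{equation}
holds with the same power of $\lr{v}=(1+|v|^2)^{1/2}$ on both sides.

Building on work of Jiang~\cite{JC20}, the main theorem of He, Jiang, Kuo and Liang~\cite[Theorem~1.1]{HJKL} asserts \eqref{main} for $1<p,q,r<\infty$ and $\gamma/6\le1/r\le1-5\gamma/6$ in two situations. The first is
\begin{equation}\label{H1}
\frac1p+\frac1q=1+\frac1r+\frac\gamma3,\qquad \ell\ge0 .
\end{equation}
The second involves an additional exponent $1<m<\infty$:
\begin{equation}\label{H2}
\frac1p+\frac1q+\frac1m=1+\frac1r+\frac\gamma3,\qquad
\max\Big\{\frac1p,\frac1q\Big\}+\frac1m<1,\qquad \ell>\frac3m .
\end{equation}
Their argument combines stationary phase, a phase space decomposition, and $L^p$ and Hardy space bounds for Fourier integral operators.

Later, Ampatzoglou and L\'eger~\cite{AL25} used angular averaging to obtain moment-preserving inequalities under the Young relation $1/p+1/q=1+1/r$. For hard potentials they assume, among other conditions, that $p,q<3$, and they treat the part of the gain term in which $g$ carries the faster particle. They also treat Maxwell molecules, where the threshold $3$ appears again. For $\gamma>0$ their exponents do not satisfy \eqref{H1}.

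\emph{The theorem of \cite{HJKL} is false as stated.} For example, take $\gamma=1$ and $(p,q,r)=(8/7,8/5,6)$, and let $f$ and $g$ be the indicator functions of $\{|v|\le\varepsilon\}$ and $\{|v|\le1\}$. Then $Q^+(f,g)\ge c\varepsilon^2$ on $\{|v|\le\varepsilon\}$; see Section~\ref{S:nec}. Thus \eqref{main} would give $\varepsilon^{5/2}\le C\varepsilon^{21/8}$, which fails as $\varepsilon\to0$.

The next two results prove every true instance of that theorem and disprove the rest. Both allow every $r$ considered in \cite{HJKL}. Put
\[
\kappa=\frac{1+\gamma}{3},\qquad \rho=\min\Big\{\frac1p,\frac1q\Big\}.
\]

\begin{thm}\label{T1}
Let $B$ be given by \eqref{kernel}. Assume $1<p,q,r<\infty$, \eqref{H1}, and $1/r<1-2\gamma/3$. Then \eqref{main} holds if and only if $\rho>\kappa$, that is,
\[
p,q<\frac{3}{1+\gamma}.
\]
\end{thm}

\begin{thm}\label{T2}
Let $B$ be given by \eqref{kernel}. Assume $1<p,q,r,m<\infty$, \eqref{H2}, and $\gamma/6\le1/r<1-2\gamma/3$. Then \eqref{main} holds if and only if
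\begin{equation}\label{C2}
\rho+\frac1m\ge\kappa\qquad\text{and}\qquad \ell+5\rho\ge1+2\gamma+\frac1r .
\end{equation}
\end{thm}

\begin{rem}
The argument of \cite{HJKL} rests on an $L^p$ bound, Lemma~2.1 there, for
\[
\mathbb{T}h(a)=|a|^\gamma\int_{S^2_+}h(a-(a\cdot\omega)\omega)\cos\theta\,d\omega .
\]
If $h$ is the indicator function of the unit ball, then $\mathbb{T}h(a)=\pi|a|^{\gamma-2}$ for $|a|\ge1$. This is not in $L^p$ when $p\le3/(2-\gamma)$, and for every $\gamma$ that lemma includes such $p$. We use no result of \cite{HJKL} or \cite{JC20}.
\end{rem}

\begin{rem}
The hypotheses of Theorem~\ref{T2} give $\rho>1/r+\gamma/3\ge\gamma/2$. Hence the second condition in \eqref{C2} is automatic when $\ell\ge1$. Both conditions are automatic when $1/m=(1+\gamma)/3$, the value used in \cite{HJKL} for the Cauchy problem. We do not re-examine that application here. In general the second condition does not follow from the first: take $\gamma=1$, $r=6$, $(1/p,1/q,1/m)=(0.82,0.51,0.17)$ and $\ell=0.6$.
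\end{rem}

Section~\ref{S:gain} derives the estimate of Theorem~\ref{T1} from a bound on the plane sections of a set, which is proved in a few lines in Section~\ref{S:sections}. The only other ingredient is a standard dyadic summation, proved in Section~\ref{S:tools}. Section~\ref{S:m} proves the estimate of Theorem~\ref{T2}. For $\rho>\kappa$ this takes only H\"older's inequality, and the rest of that section treats the remaining exponents. Section~\ref{S:nec} shows that the conditions of both theorems are necessary.

\medskip
\noindent{\bf Notations}\hfil\\
Since $|Q^+(f,g)|\le Q^+(|f|,|g|)$, we take $f,g,h$ to be non-negative Borel functions. The letters $E,F,G,H$ denote Borel sets of finite measure. We write $|E|$ for Lebesgue measure, $\|\cdot\|_p$ for the $L^p$ norm, and $D_R=\{v\in\R^3:|v|\le R\}$. The Fourier transform is $\widehat f(\xi)=\int e^{-iv\cdot\xi}f(v)\,dv$. Constants in $\lesssim$ and $\approx$ depend only on $\gamma$, $\ell$ and the exponents. The space variable plays no further role, and we set
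\[
x=\frac1p,\qquad y=\frac1q,\qquad s=\frac1r,\qquad z=\frac1{r'}=1-s,\qquad \mu=\frac1m .
\]

\section{$L^p$ estimate for the gain term}\label{S:gain}

We start from Carleman's representation. Fix $\omega\in S^2$ and write $v-v_*=t\omega-b$ with $t>0$ and $b\perp\omega$. Then $dv_*=dt\,db$, and
\[
w:=v'=v-t\omega,\qquad u:=v_*'=v+b,\qquad B=t\,|u-w|^{\gamma-1}.
\]
Since $dw=t^2\,dt\,d\omega$, we obtain
\begin{equation}\label{Carleman}
Q^+(f,g)(v)=\int_{\R^3}\frac{f(w)}{|v-w|}\int_{\Pi(v,w)}g(u)\,|u-w|^{\gamma-1}\,dS(u)\,dw,
\end{equation}
where $\Pi(v,w)$ is the plane through $v$ orthogonal to $v-w$. Define
\[
\Lambda_\gamma(f,g,h)=\int Q^+(f,g)\,h\,dv,\qquad
\Lambda_\gamma(F,G,H)=\Lambda_\gamma(\one_F,\one_G,\one_H).
\]

We use three familiar facts. First, the substitution $(\theta,\varphi)\mapsto(\pi/2-\theta,\varphi+\pi)$ in spherical coordinates preserves $\cos\theta\,d\omega$ and exchanges $v'$ with $v_*'$. So $w$ and $u$ play symmetric roles, and $Q^+(f,g)=Q^+(g,f)$. Second, conservation of energy gives
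\begin{equation}\label{energy}
|v|^2\le|w|^2+|u|^2 .
\end{equation}
Third, the pre-post collisional change of variables gives
\begin{equation}\label{mass}
\Lambda_0(f,g,1)=\pi\|f\|_1\|g\|_1 .
\end{equation}

For $G\subset\R^3$, let $A_G(\omega,t)$ be the area of $G\cap\{u:u\cdot\omega=t\}$, and put
\[
\Omega_G(\omega)=\operatorname*{ess\,sup}_{t\in\R}A_G(\omega,t).
\]
The following is a special case of an inequality of Oberlin and Stein~\cite{OS82}. We prove it in Section~\ref{S:sections}.

\begin{lem}\label{L:sections}
We have $\displaystyle\int_{S^2}\Omega_G(\omega)^3\,d\omega\lesssim|G|^2$.
\end{lem}

\begin{proof}[Proof of sufficiency in Theorem~\ref{T1}]
By \eqref{energy}, $\lr{v}^\ell\le\lr{w}^\ell\lr{u}^\ell$. So we may assume $\ell=0$.

\smallskip
\noindent{\bf Step 1: domination by a convolution.}
In \eqref{Carleman} we have $|u-w|\ge|u-v|$. The integral of $|b|^{\gamma-1}$ over a planar set of area $A$ is $\lesssim A^{(1+\gamma)/2}$, as one sees by splitting at $|b|=A^{1/2}$. Hence, almost everywhere,
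\begin{equation}\label{dom}
Q^+(f,\one_G)\lesssim K_G*f,\qquad K_G(a)=\frac{\Omega_G(a/|a|)^{(1+\gamma)/2}}{|a|}.
\end{equation}
Since $(1+\gamma)/2\le1$, polar coordinates, H\"older's inequality on $S^2$ and Lemma~\ref{L:sections} give
\begin{equation}\label{weak}
|\{K_G>\lambda\}|=\frac1{3\lambda^3}\int_{S^2}\Omega_G^{3(1+\gamma)/2}\,d\omega
\lesssim\Big(\frac{|G|^\kappa}{\lambda}\Big)^3 .
\end{equation}

\smallskip
\noindent{\bf Step 2: three estimates for sets.}
By \eqref{weak}, every set $E$ satisfies
\[
\int_EK_G\lesssim\int_0^\infty\min\{|E|,\lambda^{-3}|G|^{3\kappa}\}\,d\lambda
\lesssim|G|^\kappa|E|^{2/3}.
\]
Integrating $K_G(v-w)$ first over $v\in H$, or first over $w\in F$, we get
\begin{align}
\Lambda_\gamma(F,G,H)&\lesssim|F|\,|G|^\kappa|H|^{2/3},\label{V1}\\
\Lambda_\gamma(F,G,H)&\lesssim|F|^{2/3}|G|^\kappa|H|.\label{V2}
\end{align}
H\"older's inequality gives $\Lambda_\gamma\le\Lambda_0^{1-\gamma}\Lambda_1^\gamma$. Using \eqref{mass} for $\Lambda_0$ and \eqref{V1} for $\Lambda_1$, we also get
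\begin{equation}\label{V3}
\Lambda_\gamma(F,G,H)\lesssim|F|\,|G|^{1-\gamma/3}|H|^{2\gamma/3}.
\end{equation}

\smallskip
\noindent{\bf Step 3: interpolation.}
The bounds \eqref{V1}--\eqref{V3} have the form
\begin{equation}\label{sets}
\Lambda_\gamma(F,G,H)\lesssim|F|^X|G|^Y|H|^{2+\gamma/3-X-Y},
\end{equation}
with $(X,Y)=(1,\kappa)$, $(2/3,\kappa)$ and $(1,1-\gamma/3)$. By symmetry we may exchange $X$ and $Y$. Taking geometric means, we obtain \eqref{sets} on the convex hull of these six points, which is the polygon
\[
\kappa\le X,Y\le1,\qquad 1+\frac\gamma3\le X+Y\le2-\frac\gamma3 .
\]
The assumptions $\kappa<x,y<1$ and $0<s<1-2\gamma/3$ say exactly that $(x,y)$ is an interior point. Moreover $y+z=2+\gamma/3-x>1$. Lemma~\ref{L:interp}, with $\lambda_1=\lambda_2=1$, now gives
\[
\Lambda_\gamma(f,g,h)\lesssim\|f\|_p\|g\|_q\|h\|_{r'},
\]
and \eqref{main} follows by duality.
\end{proof}

\section{Plane sections and proof of Lemma~\ref{L:sections}}\label{S:sections}

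By Fubini's theorem, the Fourier transform of $t\mapsto A_G(\omega,t)$ is $\lambda\mapsto\widehat{\one_G}(\lambda\omega)$. Polar coordinates and Plancherel's theorem give, for $\psi\in L^1\cap L^2$,
\begin{equation}\label{Pl}
\int_{S^2}\int_\R\lambda^2|\widehat\psi(\lambda\omega)|^2\,d\lambda\,d\omega=2(2\pi)^3\|\psi\|_2^2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L:sections}]
Let $J(\omega)=\int_\R\lambda^2|\widehat{\one_G}(\lambda\omega)|^2\,d\lambda$. For every $T>0$, Fourier inversion and the Cauchy--Schwarz inequality on $\{|\lambda|>T\}$ give
\[
2\pi\,\Omega_G(\omega)\le\int_\R|\widehat{\one_G}(\lambda\omega)|\,d\lambda
\le2T|G|+\big(2J(\omega)/T\big)^{1/2}.
\]
Optimizing in $T$ yields $\Omega_G(\omega)^3\lesssim|G|\,J(\omega)$. By \eqref{Pl}, $\int_{S^2}J\,d\omega\lesssim|G|$.
\end{proof}

The next bound is needed only for Theorem~\ref{T2}. It expresses the classical gain of one derivative by the Radon transform; see \cite[Chapter~II]{Nat86}.

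\begin{lem}\label{L:six}
If $G\subset D_L$, then $\|A_G\|_{L^6(S^2\times\R)}\lesssim L^{2/3}|G|^{1/2}$.
\end{lem}

\begin{proof}
Since $A_G(\omega,t)=L^2A_{G/L}(\omega,t/L)$, we may take $L=1$. Formula \eqref{Pl} with $\psi=\one_G$ gives $\|\partial_tA_G\|_2^2\lesssim|G|$. Also
\[
\big|\nabla_\omega[\widehat{\one_G}(\lambda\omega)]\big|\le|\lambda|\,\big|(\nabla\widehat{\one_G})(\lambda\omega)\big|,
\]
so \eqref{Pl} with $\psi(u)=u_j\one_G(u)$, $j=1,2,3$, gives $\|\nabla_\omega A_G\|_2^2\lesssim|G|$. As $A_G$ vanishes for $|t|>1$, we have $\|A_G\|_2\le2\|\partial_tA_G\|_2$. The Sobolev embedding $H^1\subset L^6$ on the three-dimensional manifold $S^2\times[-1,1]$ completes the proof.
\end{proof}

\section{The estimate with the exponent $m$}\label{S:m}

In this section we assume the hypotheses of Theorem~\ref{T2} and \eqref{C2}. As in \cite{HJKL}, we first trade weight for integrability by H\"older's inequality.

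\begin{lem}\label{L:holder}
Let $\mu=\mu_1+\mu_2$ with $\mu_1,\mu_2\ge0$, and put $\ell_i=\ell\mu_i/\mu$. Then
\[
\Lambda_\gamma\big(\lr{\cdot}^{-\ell_1}f,\lr{\cdot}^{-\ell_2}g,h\big)\lesssim\|f\|_p\|g\|_q\|h\|_{r'}
\]
in each of the following cases:
\begin{enumerate}
\item[(i)] $x+\mu_1>\kappa$ and $y+\mu_2>\kappa$;
\item[(ii)] $\mu_1=0$ and $y+\mu=\kappa$, or $\mu_2=0$ and $x+\mu=\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\ell>3\mu$, we have $\lr{\cdot}^{-\ell_i}\in L^{1/\mu_i}$. So (i) follows from H\"older's inequality and Theorem~\ref{T1} with reciprocal exponents $x+\mu_1$ and $y+\mu_2$. Both are less than $1$ by \eqref{H2}.

For (ii), assume by symmetry that $\mu_1=0$ and $y+\mu=\kappa$. Then $x=2/3+s$. Normalize $\|g\|_q=1$ and write
\[
\tilde g:=\lr{\cdot}^{-\ell}g=\int_0^\infty\one_{\{\tilde g>\lambda\}}\,d\lambda .
\]
By \eqref{dom}, \eqref{weak} and the weak Young inequality \eqref{wY},
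\[
\|Q^+(f,\tilde g)\|_r\lesssim\|f\|_p\int_0^\infty|\{\tilde g>\lambda\}|^\kappa\,d\lambda .
\]
For small $\eta>0$, H\"older's inequality gives $\|\tilde g\|_{1/(\kappa\pm\eta)}\lesssim1$. Thus the integrand is $\lesssim\lambda^{-\kappa/(\kappa\pm\eta)}$ for both signs, and the integral is $\lesssim1$.
\end{proof}

If $\rho>\kappa$, case (i) already proves \eqref{main}, because $\lr{v}^\ell\lesssim\lr{w}^\ell+\lr{u}^\ell$. For the other exponents we must look at collisions with $|w|$ much smaller than $|v|$. These are among the collisions called energy-absorbing in \cite{AL25}. The exponents in the next lemma are subject only to the conditions stated in it.

\begin{lem}\label{L:local}
Let $L\ge R\ge2$. Let $f$, $g$, $h$ be supported in $D_1$, $D_L$ and $\{R\le|v|\le2R\}$ respectively. If
\begin{equation}\label{tau}
0\le\tau<\min\Big\{s,\;y-2s,\;\frac23-y\Big\},\qquad 0<x<1-\frac y2+s,
\end{equation}
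then
\[
\Lambda_1(f,g,h)\lesssim R^{y+s-1-2\tau}L^{2-3y+\tau}\,\|f\|_{1/x}\|g\|_{1/y}\|h\|_{1/(1-s)} .
\]
\end{lem}

\begin{proof}
Let $F,G,H$ be subsets of the three regions. Since $|v-w|\approx R$, \eqref{Carleman} gives
\[
\Lambda_1(F,G,H)\approx R^{-1}\int_H\int_FA_G(\omega,v\cdot\omega)\,dw\,dv,
\qquad\omega=\frac{v-w}{|v-w|}.
\]
Up to a constant, this is bounded by each quantity in the left column:
\[
\begin{array}{l@{\qquad\qquad}l}
\text{bound}&\text{weight}\\[3pt]
|F|\,|G|^{2/3}|H|^{2/3}&3(s-\tau)\\[3pt]
R^{-1/3}|F|^{2/3}|G|^{2/3}|H|&\frac32(y-2s-\tau)\\[3pt]
R^{-1}L^2|F|\,|H|&\frac32(\frac23-y-\tau)\\[3pt]
(L/R)^{2/3}|F|\,|G|^{1/2}|H|^{5/6}&6\tau .
\end{array}
\]
The first bound is \eqref{V1}. The second follows from H\"older's inequality in $w$, since polar coordinates about $v$ and Lemma~\ref{L:sections} give $\int_{D_1}\Omega_G(\omega)^3\,dw\lesssim R^2|G|^2$. The third follows from $A_G\le\pi L^2$. The fourth follows from H\"older's inequality in $v$ and Lemma~\ref{L:six}, since polar coordinates about $w$ give $\int_HA_G(\omega,v\cdot\omega)^6\,dv\lesssim R^2\|A_G\|_6^6$.

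The weights in the right column are non-negative and sum to $1$. The corresponding geometric mean is
\[
R^{y+s-1-2\tau}L^{2-3y+\tau}\,|F|^{1-y/2+s+\tau/2}|G|^y|H|^{1-s}.
\]
As $|F|\lesssim1$, we may lower the exponent of $|F|$ to $x$. For fixed $\tau$, conditions \eqref{tau} persist when $(x,y,s)$ is replaced by $(x+\alpha,y+\beta,s+\alpha+\beta)$ with $\alpha,\beta$ small. This replacement multiplies the constant by $R^\alpha(R^2L^{-3})^\beta$. Since $y>s$, Lemma~\ref{L:interp} applies with $\lambda_1=R$ and $\lambda_2=R^2L^{-3}$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{T2}]
Insert the factor $W=\lr{v}^\ell\lr{w}^{-\ell}\lr{u}^{-\ell}$ in the integral defining $\Lambda_\gamma(f,g,h)$. We must bound the result by $C\|f\|_p\|g\|_q\|h\|_{r'}$. By symmetry it suffices to treat two regions.

\smallskip
\noindent{\bf Region I: $|v|\le4\min\{\lr{w},\lr{u}\}$.}
Here $W\lesssim\lr{w}^{-\ell_1}\lr{u}^{-\ell_2}$ for every splitting of $\mu$. If $\rho+\mu=\kappa$, use Lemma~\ref{L:holder}(ii). If $\rho+\mu>\kappa$, use Lemma~\ref{L:holder}(i) with
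\[
\mu_1\in[0,\mu]\cap(\kappa-x,\;y+\mu-\kappa).
\]
This set is non-empty because $x+y+\mu>2\kappa$, $\kappa-x<\mu$ and $y+\mu-\kappa>0$.

\smallskip
\noindent{\bf Region II: $|v|>4\lr{w}$.}
By \eqref{energy}, $|u|^2\ge\frac{15}{16}|v|^2$. Hence $|u-w|\approx|u|$ and $W\lesssim\lr{w}^{-\ell}$. If $y>\kappa$, Lemma~\ref{L:holder} with $\mu_1=\mu$ gives the bound.

Suppose next that $y\le\kappa$ and $y<2/3$. From the hypotheses and \eqref{C2},
\begin{equation}\label{facts}
y>s+\frac\gamma3\ge\frac\gamma2,\qquad x\le\frac23+s<1-\frac y2+s .
\end{equation}
Put $d=\gamma+s-2y$ and $e=\ell+3y-1-\gamma$. Then
\begin{equation}\label{de}
e>0,\qquad d\le e,\qquad d<\min\Big\{s,\;y-2s,\;\frac23-y\Big\}.
\end{equation}
The first inequality follows from $\ell>3\mu\ge3\kappa-3y$. The second follows from the second condition in \eqref{C2}. The third follows from \eqref{facts} and $\gamma\le1$.

We claim that there is $\delta>0$ such that, for $R,L,f,g,h$ as in Lemma~\ref{L:local},
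\begin{equation}\label{piece}
R^\ell L^{\gamma-1-\ell}\Lambda_1(f,g,h)\lesssim c_{R,L}\|f\|_p\|g\|_q\|h\|_{r'},
\qquad c_{R,L}=\min\Big\{\frac{R^2}{L},\frac{L}{R^2}\Big\}^\delta .
\end{equation}
For any $\tau$ satisfying \eqref{tau}, that lemma gives \eqref{piece} with $c_{R,L}$ replaced by
\[
(R/L)^{e-\tau}R^{d-\tau}.
\]
Note that $L^{-\delta}\le c_{R,L}$. There are three cases, and in each we take $\delta$ small.
\begin{itemize}
\item If $d>0$, then by \eqref{de} both values $\tau=d\pm\delta$ are allowed. They give $(R/L)^{e-d}(L/R^2)^{\pm\delta}$, and $(R/L)^{e-d}\le1$.
\item If $d\le0$ and $s<y/2$, take $\tau=\delta\le e/2$. This gives at most $(R/L)^\delta R^{-\delta}=L^{-\delta}$.
\item If $s\ge y/2$, apply the lemma with $\tau=0$ and with a number $\sigma$ slightly below $y/2$ in place of $s$. This is allowed since $x<1$. As $\|h\|_{1/(1-\sigma)}\lesssim R^{3(s-\sigma)}\|h\|_{r'}$, we get the constant $(R/L)^eR^{\gamma+3s-2y-2\sigma}$. The last exponent is close to $\gamma+3s-3y<0$, so the constant is at most $L^{-\delta}$.
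\end{itemize}
This proves \eqref{piece}.

Now cut Region II into the pieces
\[
N/2\le\lr{w}<N,\qquad NR\le|v|<2NR,\qquad NL/2\le|u|<NL,
\]
where $N,R,L$ are powers of $2$. Only $N\ge2$ and $L\ge R\ge2$ occur. On such a piece,
\[
W|u-w|^{\gamma-1}\lesssim N^{\gamma-1-\ell}R^\ell L^{\gamma-1-\ell}.
\]
Let $g_{NL}$ and $h_{NR}$ be the restrictions of $g$ and $h$ to the shells above. We have
\[
\Lambda_1(f,g,h)=N^7\Lambda_1\big(f(N\cdot),g(N\cdot),h(N\cdot)\big),\qquad 3(x+y+z)=6+\gamma-3\mu .
\]
So by \eqref{piece}, the contribution of Region II is
\[
\lesssim\sum_NN^{3\mu-\ell}\,\|f\|_p\sum_{R,L}c_{R,L}\|g_{NL}\|_q\|h_{NR}\|_{r'} .
\]
The matrix $(c_{R,L})$ has bounded row and column sums, and $r'\le q'$. By Schur's test the inner sum is $\lesssim\|g\|_q\|h\|_{r'}$. The sum over $N$ converges because $\ell>3\mu$.

There remains the case $y=\kappa=2/3$, so that $\gamma=1$. With $x+y$ fixed, our treatment of Region II required of $x,y>0$ only that
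\[
\kappa\le x+\mu<1,\qquad\kappa\le y+\mu<1,\qquad\ell+5y\ge1+2\gamma+s .
\]
In the present case all these inequalities are strict, since $x+\mu=2/3+s$ and $0<s<1/3$. Hence the bound for Region II holds at $(x\pm\eta,y\mp\eta)$ for small $\eta>0$. Apply it to $f_\pm=f^{1\pm\eta/x}$ and $g_\pm=g^{1\mp\eta/y}$. Since $f=(f_+f_-)^{1/2}$ and $g=(g_+g_-)^{1/2}$, the Cauchy--Schwarz inequality gives the bound at $(x,y)$.
\end{proof}

\section{Necessity of the conditions}\label{S:nec}

Assume that \eqref{main} holds. In the setting of Theorem~\ref{T1} put $\mu=0$, so that in both theorems
\begin{equation}\label{equiv}
y+\mu-\kappa=\frac23+s-x .
\end{equation}
By symmetry it is enough to derive the conditions with $y$ in place of $\rho$.

\subsection{A small ball}
Let $0<\varepsilon<1/8$ and $f=\one_{D_\varepsilon}$. For $v,w\in D_\varepsilon$, consider the annulus $2\varepsilon\le|u-v|\le1/2$ in the plane $\Pi(v,w)$. On it,
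\[
\varepsilon\le|u|\le1,\qquad|u|\le2|u-v|,\qquad|u-w|\le2|u-v| .
\]
Also $\int_{D_\varepsilon}|v-w|^{-1}\,dw\gtrsim\varepsilon^2$, and the weight is comparable to $1$ on $D_1$.

Take $g=\one_{D_1}$. Then \eqref{Carleman} gives $Q^+(f,g)\gtrsim\varepsilon^2$ on $D_\varepsilon$, so \eqref{main} implies $\varepsilon^{2+3s}\lesssim\varepsilon^{3x}$. Letting $\varepsilon\to0$ and using \eqref{equiv}, we find $y+\mu\ge\kappa$.

To exclude equality in Theorem~\ref{T1}, suppose $\mu=0$ and $y=\kappa$. Take
\[
g(u)=|u|^{-1-\gamma}\one_{\{\varepsilon\le|u|\le1\}},\qquad\|g\|_q\approx(\log(1/\varepsilon))^\kappa .
\]
On the annulus, $g(u)|u-w|^{\gamma-1}\gtrsim|u-v|^{-2}$. Therefore $Q^+(f,g)\gtrsim\varepsilon^2\log(1/\varepsilon)$ on $D_\varepsilon$. Since now $2+3s=3x$, \eqref{main} gives $\log(1/\varepsilon)\lesssim(\log(1/\varepsilon))^\kappa$. This is impossible because $\kappa<1$, and Theorem~\ref{T1} is proved.

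\subsection{A tube and a plate}
Write $v=(\bar v,v_3)\in\R^2\times\R$. For $R\ge2$, let $f=\one_{D_1}$ and $g=\one_G$, where
\[
G=\{|\bar u|\le2R^2,\ |u_3|\le6R\},\qquad H=\{|\bar v|\le1,\ R\le v_3\le2R\}.
\]
If $v\in H$ and $w\in D_1$, then $a=v-w$ satisfies $|\bar a|\le2$ and $a_3\ge R/2$. Every $b\perp a$ with $|b|\le R^2$ therefore has $|b_3|\le4R$, so that $v+b\in G$. For such $b$ we also have $|v+b-w|\lesssim R^2$. By \eqref{Carleman},
\[
Q^+(f,g)\gtrsim R^{-1}\cdot R^4\cdot R^{2(\gamma-1)}=R^{1+2\gamma}\quad\text{on }H .
\]
Now $|H|\approx R$, $|G|\approx R^5$, and $\lr{u}\lesssim R^2$ on $G$. Thus \eqref{main} implies
\[
R^{\ell+1+2\gamma+s}\lesssim R^{2\ell+5y}.
\]
Letting $R\to\infty$ gives $\ell+5y\ge1+2\gamma+s$. This completes the proof of Theorem~\ref{T2}.

\section{Some tools}\label{S:tools}

The weak Young inequality~\cite[Section~1.4]{Gra14} was used only in Lemma~\ref{L:holder}(ii), in the following form. If $|\{|K|>\lambda\}|\le(M/\lambda)^3$ for all $\lambda>0$, then
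\begin{equation}\label{wY}
\|K*f\|_r\lesssim M\|f\|_p\qquad\text{for }1<p,r<\infty,\quad\frac1p=\frac23+\frac1r .
\end{equation}

The passage from sets to functions is a simple case of multilinear real interpolation~\cite{Jan88}. The dyadic proof below is standard; compare~\cite{KT98}.

\begin{lem}\label{L:interp}
Let $\Lambda(f,g,h)=\int f(w)g(u)h(v)\,d\nu(w,u,v)$, where $\nu$ is a positive Borel measure on $(\R^3)^3$. Let $0<x,y,z<1$ with $y+z\ge1$, let $0<2\delta<\min\{x,y,z\}$, and let $M,\lambda_1,\lambda_2>0$. Suppose that
\[
\Lambda(\one_F,\one_G,\one_H)\le M\lambda_1^\alpha\lambda_2^\beta\,|F|^{x+\alpha}|G|^{y+\beta}|H|^{z-\alpha-\beta}
\]
for all sets $F,G,H$ and all $\alpha,\beta\in\{-\delta,\delta\}$. Then
\[
\Lambda(f,g,h)\le C(x,y,z,\delta)\,M\,\|f\|_{1/x}\|g\|_{1/y}\|h\|_{1/z}.
\]
\end{lem}

\begin{proof}
By the hypothesis, sets of Lebesgue measure zero do not contribute to $\Lambda$. Let $f^*$ be the decreasing rearrangement of $f$. For $i\in\mathbb{Z}$ put
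\[
F_i=\{f^*(2^{i+1})<f\le f^*(2^i)\},\qquad a_i=2^{ix}f^*(2^i).
\]
Then $|F_i|\le2^{i+1}$ and $f\le\sum_i2^{-ix}a_i\one_{F_i}$ almost everywhere. Since $f^*$ is decreasing,
\[
\sum_ia_i^{1/x}\le2\int_0^\infty(f^*)^{1/x}=2\|f\|_{1/x}^{1/x}.
\]
Define $G_j,b_j$ from $g,y$, and $H_k,c_k$ from $h,z$, in the same way. Choosing the best signs of $\alpha$ and $\beta$ for each triple $(i,j,k)$, we get
\[
\Lambda(f,g,h)\lesssim M\sum_{i,j,k}a_ib_jc_k\,
2^{-\delta|i-k+\log_2\lambda_1|}\,2^{-\delta|j-k+\log_2\lambda_2|}.
\]
Use $a_i\lesssim\|f\|_{1/x}$ and sum over $i$. By Young's inequality for sequences, the remaining sum is $\lesssim\|(b_j)\|_{1/y}\|(c_k)\|_{1/(1-y)}$. The constants do not depend on $\lambda_1$ or $\lambda_2$. Finally $\|(c_k)\|_{1/(1-y)}\le\|(c_k)\|_{1/z}$, because $z\ge1-y$.
\end{proof}

\end{document}
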